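\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theoreme}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wh}{\widehat}

\title[Multipliers of Hadamard difference sets]{Multipliers of Hadamard difference sets in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the abelian $2$-groups that contain a reversible Hadamard difference set, and all the nontrivial groups of numerical multipliers that a Hadamard difference set in a given abelian $2$-group can have. We also determine the possible Sylow $2$-subgroups in the reversible case when the odd part of the group is one of those of Turyn, Xia and Chen. Finally we classify the abelian $2$-groups that contain a DRAD difference set.
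\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Hadamard difference set} is a difference set with parameters $(4u^2,2u^2\pm u,u^2\pm u)$. In abelian $2$-groups, their existence is settled by a bound of Turyn \cite{tu65} and a construction of Kraemer \cite{kr}, following work of Davis \cite{da} and Dillon \cite{di}: an abelian group $G$ of order $4^m$, $m\geq 1$, contains one if and only if
\begin{equation}
\label{turyn}
\exp G\leq 2^{m+1}.
\end{equation}

The purpose of this paper is to give criteria of the same kind for difference sets with prescribed symmetries.

Let $D$ be a difference set in an abelian group $G$, written additively. An integer $t$ prime to $|G|$ is a \emph{numerical multiplier} of $D$ when $tD$ is a translate of $D$. The set $D$ is \emph{reversible} when $-D=D$. Reversible difference sets correspond to strongly regular Cayley graphs with $\lambda=\mu$, and it is an old problem to find the abelian groups that contain one; see \cite[Chapter VI]{bjl} and the surveys \cite{dj96,ma}. As far as we know, it has remained open for $2$-groups.

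We write $C_n:=\Z/n\Z$. An abelian $2$-group $P$ is a product of groups $C_{2^{e_i}}$ with $e_1\geq e_2\geq\cdots$, where we set $e_2=0$ if $P$ is cyclic. Its rank is the number of nontrivial factors. We say that $P$ is \emph{admissible} when its order is a square and
$$e_1\leq 2\qquad\text{or}\qquad e_1=e_2.$$

\begin{theoreme}
\label{rev}
Let $P$ be a nontrivial abelian $2$-group, and $N$ a nontrivial abelian group of odd order.
\begin{itemize}
\item[(i)] The group $P$ contains a reversible Hadamard difference set if and only if it is admissible.
\item[(ii)] If $P\times N$ contains a reversible Hadamard difference set, then either $P\simeq C_2^2$, or $P$ is admissible of rank at least $3$.
\item[(iii)] If $C_2^2\times N$ contains a reversible Hadamard difference set, then so does $P\times N$ for every admissible $P$ of rank at least $3$.
\end{itemize}
\end{theoreme}

By the work of Turyn \cite{tu84}, Xia \cite{xia}, Wilson and Xiang \cite{wx} and Chen \cite{ch}, the hypothesis of (iii) holds for $N=C_3^{2b}\times C_{p_1}^4\times\cdots\times C_{p_s}^4$, where the $p_i$ are any odd primes. For these groups $N$, the condition in (ii) is therefore necessary and sufficient. We do not decide which odd parts $N$ can occur.

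Note that an odd part changes the answer. For $e\geq 2$, the group $C_{2^e}^2$ contains a reversible Hadamard difference set, and no group $C_{2^e}^2\times N$ does.

For $2$-groups we can treat all numerical multipliers. If $G$ has exponent $2^e$, the numerical multipliers of $D$ form a subgroup of $(\Z/2^e\Z)^\times$. For $1\leq k\leq e$, denote by $U_k$ the subgroup of classes congruent to $1$ modulo $2^k$.

\begin{theoreme}
\label{mult}
Let $G$ be an abelian group of order $4^m$ and exponent $2^e$, with $2\leq e\leq m+1$. The nontrivial groups that occur as the group of all numerical multipliers of a Hadamard difference set in $G$ are
$$U_1,\ldots,U_{e-1}\quad\text{if } e_1=e_2,\qquad\qquad U_{e-1}\text{ alone}\quad\text{if } e_1>e_2.$$
\end{theoreme}

There is a skew counterpart to reversibility. A Hadamard difference set $D$ in a group $G$ of order $4u^2$ is a \emph{DRAD difference set} when $G$ is the disjoint union of $D$, $-D$ and a subgroup of order $2u$. Davis and Polhill \cite{dp} use these sets to construct doubly regular asymmetric digraphs and association schemes.

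\begin{theoreme}
\label{drad}
A nontrivial abelian $2$-group contains a DRAD difference set if and only if it is admissible and has no direct factor of order $2$.
\end{theoreme}

\medskip

Let us compare these statements with earlier work. Dillon \cite{di} constructed reversible Hadamard difference sets in $C_{2^e}^2$; see also Leung and Ma \cite{lm}. With the trivial example in $C_4$ and the product construction of Menon \cite{me}, this covers the $2$-groups $A\times A$ and $A\times A\times C_4$. DRAD difference sets in $C_{2^e}^2$, $e\geq 2$, and a product construction for them are in \cite{dp}. Further particular examples have been reported, among them homocyclic groups of rank three, and we claim no priority for individual small groups. Necessary conditions appear in the papers of Xiang \cite{xi} and Webster \cite{we}. The necessity in Theorem \ref{rev} (i) is an argument of this classical kind, and the content of that assertion is its converse. For recent work on partial difference sets of negative Latin square type in non-elementary abelian $2$-groups, see \cite{sm}; Corollary \ref{srg} settles their existence for the Hadamard parameters.

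\medskip

Our method is an induction over subquotients, in the spirit of the building blocks of Davis and Jedwab \cite{dj97}. In section \ref{secblocks} we state the problem in terms of characters and define the pieces that we glue together. In section \ref{secred} we construct two reductions. The first one shortens two of the largest cyclic factors. It does not suffice, since it can leave a single largest factor; the second one shortens three factors at once, by means of a matching between points and lines of the Fano plane. In section \ref{secmain} we establish the obstructions and prove the three theorems. Two existence results are quoted without proof, both for Theorem \ref{mult} only: Kraemer's theorem above, and a theorem of Ma and Schmidt stated in section \ref{secmain}.

\section{Bent functions and blocks}
\label{secblocks}

This section fixes the language. All groups are finite and abelian. We denote by $\wh G$ the group of complex characters of $G$, and by $K^\perp\subset\wh G$ the annihilator of a subgroup $K$.

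\subsection{Bent functions}

For a function $f$ on $G$, set $\wh f(\xi):=\sum_{x\in G}f(x)\xi(x)$. We call $f$ \emph{even} if $f(-x)=f(x)$ for all $x$, and \emph{odd} if $f(-x)=-f(x)$ for all $x$.

\begin{definition}
A function $f:G\to\{\pm1\}$ is \emph{bent} when $|\wh f(\xi)|=\sqrt{|G|}$ for all $\xi\in\wh G$.
\end{definition}

By the usual character criterion \cite{tu65}, a subset $D$ of a group of order $4u^2$ is a Hadamard difference set if and only if $f=1-2\cdot\1_D$ is bent. It is reversible if and only if $f$ is even.

\begin{remark}
\label{base}
On a group of order $4$, a function with values $\pm1$ is bent when it takes the value $-1$ an odd number of times. Thus $C_2^2$ and $C_4$ carry even bent functions; on $C_4$ one can take $(f(0),f(1),f(2),f(3))=(1,s,-1,s)$ with $s=\pm1$. If $f_1,f_2$ are even and bent, so is $f_1(x_1)f_2(x_2)$. Hence every $2$-group of square order and exponent at most $4$ carries an even bent function.
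\end{remark}

The next lemma is standard; compare \cite{tu65,mr}.

\begin{lemma}
\label{galois}
Let $f=1-2\cdot\1_D$ be bent on $G=P\times N$, where $P$ is a $2$-group of exponent $2^e\geq 2$, the order of $N$ is odd, and $|G|$ is a square.
\begin{itemize}
\item[(i)] If $f$ is even, then $\wh f$ takes the values $\pm\sqrt{|G|}$, and $f(tx,n)=f(x,n)$ for all odd $t$ and all $(x,n)\in P\times N$.
\item[(ii)] Assume that $N$ is trivial, and set $\varphi:=\wh f/\sqrt{|G|}$. For $t$ odd, we have $tD=D+g$ if and only if $\varphi(\xi)^{t-1}=\xi(g)$ for all $\xi$. The group of numerical multipliers of $D$ is $U_k$ for some $1\leq k\leq e$, and some translate of $D$ is fixed by every element of $U_k$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t$ prime to $|G|$, the function attached to $tD$ has transform $\xi\mapsto\wh f(\xi^t)$. This number is the image of $\wh f(\xi)$ under the Galois automorphism that raises the $|G|$-th roots of unity to the power $t$. The function attached to $D+g$ has transform $\xi(g)\wh f(\xi)$.

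If $f$ is even, then $\wh f$ is real, hence equal to $\pm\sqrt{|G|}\in\Z$. Thus $tD=D$ for all $t$ prime to $|G|$. We get (i) by choosing $t\equiv 1$ modulo $|N|$, in any given odd class modulo $2^e$.

For (ii), write $|G|=4^m$. Let $\xi$ have order dividing $2^j$, with $j\geq1$. There is only one prime above $2$ in the field of $2^j$-th roots of unity, so $\wh f(\xi)\overline{\wh f(\xi)}=4^m$ implies that $\varphi(\xi)$ is an algebraic integer. All its conjugates have modulus $1$. By Kronecker's theorem it is a root of unity in this field, that is
\begin{equation}
\label{root}
\varphi(\xi)^{2^j}=1.
\end{equation}
Hence $\varphi(\xi^t)=\varphi(\xi)^t$, which gives the criterion. The even integers $n$ for which $\varphi^n$ is a character of $\wh G$ form a subgroup $2^k\Z$ with $1\leq k\leq e$, so the group of numerical multipliers is $U_k$.

Write $\varphi(\xi)^{2^k}=\xi(g)$. By \eqref{root}, every character of order dividing $2^k$ is trivial on $g$, so $g=2^kh$ for some $h\in G$. Replacing $D$ by $D-h$, we get $\varphi^{2^k}=1$, and this translate is fixed by $U_k$.
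\end{proof}

\subsection{Blocks and reductions}

\begin{definition}
Let $A\subset G$ and $B\subset\wh G$. A \emph{block} with \emph{support} $A$ and \emph{spectrum} $B$ is a function $f:G\to\{0,\pm1\}$ such that $|f|=\1_A$ and $|\wh f|=\sqrt{|G|}\,\1_B$.

A \emph{balanced pair} in $G$ is a pair of subgroups $Z\subset K$ with $|Z|\,|K|=|G|$.
\end{definition}

A bent function is a block with support $G$ and spectrum $\wh G$. A sum of blocks with disjoint supports and disjoint spectra is a block. A translate of a block is a block with the same spectrum.

\begin{lemma}
\label{inflate}
Let $Z\subset K$ be a balanced pair, and $g$ a block on $K/Z$ with support $A$ and spectrum $B$. Define its \emph{inflation} $f$ by $f(x):=g(x+Z)$ for $x\in K$, and $f(x):=0$ otherwise. Then $f$ is a block on $G$. Its support is the preimage of $A$ in $K$, and its spectrum is the set of $\xi\in Z^\perp$ that induce an element of $B$ on $K/Z$. If $g$ is even or odd, so is $f$.
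\end{lemma}

\begin{proof}
Summing over cosets of $Z$, we get $\wh f(\xi)=0$ for $\xi\notin Z^\perp$, and $\wh f(\xi)=|Z|\,\wh g(\xi|_K)$ for $\xi\in Z^\perp$. Moreover $|Z|\sqrt{|K/Z|}=\sqrt{|G|}$.
\end{proof}

\begin{definition}
An \emph{even} (resp.\ \emph{odd}) \emph{reduction} from $G$ to a group $G_1$ consists of a balanced pair $Z\subset K$ with $K\neq G$ and $K/Z\simeq G_1$, and an even (resp.\ odd) block $f_0$ with support $G\setminus K$ and spectrum $\wh G\setminus Z^\perp$.
\end{definition}

The inflation of a bent function on $K/Z$ has support $K$ and spectrum $Z^\perp$. Adding $f_0$ to it, we get

\begin{corollary}
\label{glue}
If there is an even reduction from $G$ to $G_1$, and $G_1$ carries an even bent function, then so does $G$.
\end{corollary}

\section{Two reductions}
\label{secred}

In this section we construct the blocks. We fix $e\geq2$, and set $R:=\Z/2^e\Z$ and $\zeta:=\exp(2\pi i/2^e)$. We denote by $W$ a $2$-group with $2^eW=0$. We denote by $N$ a group of odd order $\nu^2$, \emph{possibly trivial}, such that $C_2^2\times N$ carries an even bent function. The characters of $R^r\times W\times N$ are written
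$$(a,\eta,\kappa):(x,w,n)\mapsto\zeta^{a_1x_1+\cdots+a_rx_r}\eta(w)\kappa(n),\qquad a\in R^r,\ \eta\in\wh W,\ \kappa\in\wh N.$$

\subsection{A phase function}

We first need an analogue of a bent function on $W\times N$ whose values are powers of $\zeta$. No symmetry in $w$ is required, so we can use the idea of McFarland \cite{mc}, which places one character of a subgroup on each coset.

\begin{lemma}
\label{phase}
Assume that $|W|$ is a square, and that $W\neq0$ if $N\neq0$. There is a function $Q:W\times N\to R$ with $Q(w,-n)=Q(w,n)$, such that for all $\eta$ and $\kappa$
$$\sum_{w,n}\zeta^{Q(w,n)}\eta(w)\kappa(n)=\nu\sqrt{|W|}\,\zeta^{j}\qquad\text{for some } j=j(\eta,\kappa)\in R.$$
\end{lemma}

\begin{proof}
Choose a balanced pair $L\subset L'$ in $W$ such that $C:=L'/L$ has order $1$ if $N=0$, and order $4$ otherwise. We claim that there is a function $h:C\times N\to\{\pm1\}$, even in $n$, such that every value of $\wh h$ is $\nu\sqrt{|C|}$ times a fourth root of unity.

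If $N=0$, take $h=1$. Otherwise take an even bent function $f$ on $C_2^2\times N$, and set $h_k:=f(k,\cdot)$ for $k\in C_2^2$. These four functions on $N$ are even. For fixed $\kappa$, the vector $(\wh{h_k}(\kappa))_k$ has transform $\pm2\nu$ at each character of $C_2^2$. By inversion it has one of the forms
$$\pm2\nu\,\delta_{k_0},\qquad\pm\bigl(\nu(1,1,1,1)-2\nu\,\delta_{k_0}\bigr),$$
according as the product of the four signs is $1$ or $-1$; here $\delta_{k_0}$ is a vector of the standard basis. For any group structure on the index set, every value of the transform of such a vector is $2\nu$ times a fourth root of unity. So we identify the index set with $C$ by any bijection, and set $h(k,n):=h_k(n)$. This proves the claim.

There are $|L|$ cosets $w_i+L'$ in $W$. Choose characters $\lambda_i$ of $L'$, one for each coset, whose restrictions to $L$ are the $|L|$ characters of $L$. Define $Q$ by
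$$\zeta^{Q(w_i+l,n)}:=\lambda_i(l)\,h(l+L,n),\qquad l\in L'.$$
The contribution of the coset $w_i+L'$ to the sum in the statement vanishes unless $\lambda_i\eta$ is trivial on $L$. This happens for exactly one $i$, and the sum is then $|L|\,\eta(w_i)\,\wh h(\lambda_i\eta,\kappa)$. Since $|L|\sqrt{|C|}=\sqrt{|W|}$ and $e\geq2$, it has the required form.
\end{proof}

\subsection{Two cyclic factors}

Let $\epsilon$ be either the trivial character of $R^\times$, or the character $t\mapsto(-1)^{(t-1)/2}$. Writing $t=\pm1+4k$, we find for $y\in R$
\begin{equation}
\label{ram}
\sum_{t\in R^\times}\epsilon(t)\zeta^{ty}=
\begin{cases}
2^{e-2}\bigl(\zeta^y+\epsilon(-1)\zeta^{-y}\bigr)&\text{if }4y=0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This sum is nonzero for exactly two values of $y$, namely $0$ and $2^{e-1}$ for the trivial character, and $\pm2^{e-2}$ for the other one. In both cases these two values differ by $2^{e-1}$, and the two sums are opposite numbers of modulus $2^{e-1}$.

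\begin{proposition}
\label{two}
Let $G=R^2\times W\times N$, with $W$ as in Lemma \ref{phase}. There are an even block and an odd block on $G$ with support $\{x_1\text{ odd}\}$ and spectrum $\{a_2\text{ odd}\}$. As a consequence, there are even and odd reductions from $G$ to $C_{2^{e-1}}^2\times W\times N$.
\end{proposition}

\begin{proof}
Choose $s:R\to\{\pm1\}$ with $s(z+2^{e-1})=-s(z)$. An element of $G$ with odd first coordinate can be written in a unique way as $(t,tz,tw,n)$, with $t\in R^\times$, $z\in R$, $w\in W$ and $n\in N$. Set
$$f(t,tz,tw,n):=\epsilon(t)\,s\bigl(z-Q(w,n)\bigr),$$
and $f:=0$ elsewhere. Since $Q$ is even in $n$, we have $f(-g)=\epsilon(-1)f(g)$ for all $g\in G$. Thus the two choices of $\epsilon$ give the two parities.

Replacing $z$ by $z+Q(w,n)$, we get
$$\wh f(a,\eta,\kappa)=\sum_{t\in R^\times}\epsilon(t)\zeta^{ta_1}\Bigl(\sum_{w,n}\zeta^{ta_2Q(w,n)}\eta(w)^t\kappa(n)\Bigr)\Bigl(\sum_{z\in R}s(z)\zeta^{ta_2z}\Bigr).$$
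If $a_2$ is even, the last factor vanishes, as the terms $z$ and $z+2^{e-1}$ cancel.

Assume that $a_2$ is odd. The substitution $t\mapsto ta_2^{-1}$ changes $a_1$ and $\eta$ and introduces the sign $\epsilon(a_2)$, so we may assume $a_2=1$. Consider the Galois automorphism that sends $\zeta$ to $\zeta^t$ and fixes the roots of unity of odd order. Applying it to Lemma \ref{phase}, we see that the middle factor is $\nu\sqrt{|W|}\,\zeta^{tj}$, with $j$ independent of $t$. Therefore
$$\wh f(a,\eta,\kappa)=\nu\sqrt{|W|}\sum_{z\in R}s(z)\sum_{t\in R^\times}\epsilon(t)\zeta^{t(z+a_1+j)}.$$
By \eqref{ram}, exactly two values of $z$ contribute. They differ by $2^{e-1}$, so both $s(z)$ and the inner sum change sign from one to the other, and the two terms are equal. We get $|\wh f(a,\eta,\kappa)|=2^e\nu\sqrt{|W|}=\sqrt{|G|}$.

For the last assertion, take $K:=\{x_1\text{ even}\}$, and let $Z$ be generated by $(0,2^{e-1},0,0)$. This pair is balanced, and $Z^\perp=\{a_2\text{ even}\}$.
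\end{proof}

\subsection{Three cyclic factors}

When there are exactly three factors of the largest order $2^e\geq 8$, the reduction above leads to a group that is not admissible. We replace it by one made of six smaller blocks.

\begin{proposition}
\label{three}
Let $G=R^3\times W\times N$ have square order, with $e\geq3$ and $2^{e-1}W=0$. There are even and odd reductions from $G$ to
$$G_1:=C_{2^{e-1}}^2\times C_{2^{e-2}}\times W\times N.$$
\end{proposition}

\begin{proof}
Fix a parity. Let $\alpha,\beta\in\F_2^3$ be nonzero vectors with $\alpha\cdot\beta=0$. We claim that there is a block of this parity with
$$\text{support }\{x\equiv\alpha\bmod2\},\qquad\text{spectrum }\{a\equiv\beta\bmod2\}.$$

Choose a basis of $\F_2^3$ whose first vector is $\alpha$ and whose first two vectors span the plane orthogonal to $\beta$. Lift it to a basis of $R^3$. In the new coordinates we have $\alpha=(1,0,0)$ and $\beta=(0,0,1)$. Consider the balanced pair
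$$K':=\{x_2,x_3\text{ even}\},\qquad Z':=2^{e-1}(R\times R\times0)\subset R^3.$$
The coordinates $(x_1,x_3/2,x_2/2,w,n)$ identify $K'/Z'$ with $G_1$. The group $W_1:=C_{2^{e-2}}\times W$ is nontrivial, has square order, and is killed by $2^{e-1}$. Thus Proposition \ref{two} applies to $G_1=C_{2^{e-1}}^2\times W_1\times N$, with $e-1\geq2$ in place of $e$.

We inflate the block that it provides. By Lemma \ref{inflate}, the support is the set of elements of $K'$ with $x_1$ odd. A character lies in $Z'^\perp$ when $a_1$ and $a_2$ are even, and the coefficient of the coordinate $x_3/2$ in the induced character of $G_1$ is $a_3$. So the spectrum is $\{a_1,a_2\text{ even},\ a_3\text{ odd}\}$. This proves the claim.

We return to the original coordinates, and add the blocks attached to the following six orthogonal pairs:
$$\begin{array}{c|cccccc}
\alpha&100&010&110&101&011&111\\ \hline
\beta&010&001&111&101&011&110
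\end{array}$$
The vector $\alpha$ runs once through $\F_2^3\setminus\{000,001\}$, and $\beta$ runs once through $\F_2^3\setminus\{000,100\}$. Hence the sum is a block with support $G\setminus K$ and spectrum $\wh G\setminus Z^\perp$, where
$$K:=\{x_1,x_2\text{ even}\},\qquad Z:=2^{e-1}(0\times R\times R)\subset R^3.$$
This pair is balanced, and $K/Z\simeq G_1$.
\end{proof}

The two propositions together preserve admissibility.

\begin{corollary}
\label{step}
Let $P$ be admissible of exponent $2^e\geq8$, and of rank at least $3$ if $N\neq0$. There are even and odd reductions from $P\times N$ to a group $P_1\times N$, where $P_1$ is admissible, has the same rank as $P$, and has exponent at least $2^{e-1}$. If $P$ has no direct factor of order $2$, neither has $P_1$.
\end{corollary}

\begin{proof}
Write $P=R^r\times W_0$ with $2^{e-1}W_0=0$. We have $r\geq2$.

If $r\neq3$, apply Proposition \ref{two} with $W=R^{r-2}\times W_0$. Then $P_1=R^{r-2}\times C_{2^{e-1}}^2\times W_0$. Its largest cyclic factor is repeated since $r-2\neq1$, and its new factors have order at least $4$.

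If $r=3$, apply Proposition \ref{three}. Then $P_1=C_{2^{e-1}}^2\times C_{2^{e-2}}\times W_0$ is admissible. A new factor of order $2$ appears only for $e=3$. In that case $|W_0|$ is not a square and $4W_0=0$, so $P$ already has a factor of order $2$.
\end{proof}

\begin{remark}
The smallest admissible group that is not of the form $A\times A$ or $A\times A\times C_4$ is $C_8^3\times C_2$. Proposition \ref{three} reduces it to $C_4^2\times C_2^2$.
\end{remark}

\section{Multipliers}
\label{secmain}

We first prove two obstructions, one for a single largest cyclic factor, and one for small rank in the presence of an odd part. Then we combine them with the reductions. In the first subsection $N$ is an arbitrary group of odd order.

\subsection{The obstructions}

\begin{lemma}
\label{top}
Let $P$ be a $2$-group with $e:=e_1>e_2$ and $e\geq3$. No bent function on $G=P\times N$ satisfies $f(tx,n)=f(x,n)$ for all $t\equiv1\bmod2^{e-2}$ and all $(x,n)$.
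\end{lemma}

\begin{proof}
Write $P=\Z/2^e\Z\times W$ with $2^{e-1}W=0$. Set $z:=(2^{e-1},0)\in P$ and $\Delta(x,n):=f(x,n)-f(x+z,n)$. The transform of $\Delta$ has modulus $2\sqrt{|G|}$ at half of the characters, and vanishes at the others. Parseval's identity gives $\sum\Delta^2=2|G|$. Since $\Delta$ takes its values in $\{0,\pm2\}$, it vanishes on exactly half of $G$.

If the first coordinate of $x$ is odd, then $(1+2^{e-1})x=x+z$, so $\Delta(x,n)=0$. These elements already make up half of $G$. But for $x=(2,0)$ we have $(1+2^{e-2})x=x+z$, which gives a further zero.
\end{proof}

\begin{proposition}
\label{small}
Assume $N\neq0$. There is no reversible Hadamard difference set in $C_4\times N$, nor in $C_{2^e}^2\times N$ for $e\geq2$.
\end{proposition}

\begin{proof}
Assume that there is one, and let $f$ be the corresponding even bent function. Then $|N|=\nu^2$ with $\nu\geq3$ odd, and Lemma \ref{galois} (i) applies.

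Consider first $C_4\times N$, and set $h:=f(1,\cdot)=f(3,\cdot)$. Subtracting the values of $\wh f$ at the two real characters of $C_4$, we get $4\wh h(\kappa)\in\{0,\pm4\nu\}$ for all $\kappa\in\wh N$. By Parseval's identity, $\wh h(\kappa)=\pm\nu$ for all $\kappa$. But for $\kappa$ nontrivial we have $\wh h(\kappa)\equiv\sum_n\kappa(n)=0$ modulo $2$, a contradiction.

Now consider $R^2\times N$, with $R=\Z/2^e\Z$. Define two functions on $N$, with values in $[-1,1]\cap2^{-e}\Z$, by
$$b_j(n):=2^{-e}\sum_{x_1\equiv j\ (\mathrm{mod}\ 2)}\bigl(f(x_1,0,n)-f(x_1,2^{e-1},n)\bigr),\qquad j=0,1.$$
We evaluate $\wh f$ at the characters $(x,n)\mapsto(\pm1)^{x_1}\zeta^{x_2}\kappa(n)$. Since $f(tx,n)=f(x,n)$, we may replace $\zeta^{x_2}$ by the mean of $\zeta^{tx_2}$ over $t\in R^\times$. By \eqref{ram} the result is $2^e(\wh{b_0}(\kappa)\pm\wh{b_1}(\kappa))$. Both numbers lie in $\{\pm2^e\nu\}$. Thus for each $\kappa$, one of $\wh{b_0}(\kappa),\wh{b_1}(\kappa)$ is zero, and the other one is $\pm\nu$.

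By Fourier inversion, $\nu b_j(n)$ is an algebraic integer. As $\nu$ is odd, we get $b_j(n)\in\{0,\pm1\}$. For $n\neq0$ we also have
$$\nu\bigl(b_0(n)+b_1(n)\bigr)=\sum_\kappa\pm\overline{\kappa(n)}\equiv\sum_\kappa\overline{\kappa(n)}=0\pmod 2,$$
so $b_0$ and $b_1$ have the same support in $N\setminus\{0\}$. Parseval's identity gives $\sum_n(b_0(n)^2+b_1(n)^2)=|N|$. Hence $b_0(n)\neq0$ for at least $(|N|-1)/2$ elements $n$.

For such an $n$, the $2^e$ signed terms in the definition of $b_0(n)$ are all equal. Since $2^{e-1}$ is even, this gives
$$f(0,0,n)=f(2^{e-1},0,n)=-f(0,2^{e-1},n)=-f(2^{e-1},2^{e-1},n).$$
For $y\in R^2$ of order $2$, let $N_y$ be the set of $n\in N$ for which $y$ is the only element of order $2$ with $f(y,n)=f(0,n)$. We have shown that $|N_y|\geq(|N|-1)/2$ for $y=(2^{e-1},0)$. A change of basis in $R^2$ gives the same bound for the two other elements of order $2$. The three sets $N_y$ are disjoint, so $3(|N|-1)/2\leq|N|$. This contradicts $|N|\geq9$.
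\end{proof}

\subsection{Reversible difference sets}

\begin{proof}[Proof of Theorem \ref{rev}]
If $P$ or $P\times N$ contains a reversible Hadamard difference set, then $|P|$ is a square, and $P$ is admissible by Lemma \ref{galois} (i) and Lemma \ref{top}. The nontrivial admissible groups of rank at most $2$ are $C_4$ and the groups $C_{2^e}^2$. With Proposition \ref{small}, we get assertion (ii) and the necessity in (i).

We prove the sufficiency in (i) by induction on $|P|$. If the exponent is at most $4$, this is Remark \ref{base}. Otherwise we apply Corollaries \ref{step} and \ref{glue}, with trivial odd part.

The same induction reduces (iii) to the case $P=C_4^b\times C_2^{2c}$ with $b+2c\geq3$, since Corollary \ref{step} preserves the rank. If $c\geq1$, we multiply an even bent function on $C_2^2\times N$ by one on $C_4^b\times C_2^{2c-2}$. If $c=0$, then $b\geq3$. Proposition \ref{two}, with $e=2$ and $W=C_4^{b-2}$, gives an even reduction to $C_2^2\times C_4^{b-2}\times N$, and this group has just been treated.
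\end{proof}

\subsection{The other symmetries}

We shall use the following theorem of Ma and Schmidt \cite{ms}. Let $K$ be an abelian group of order $2^{2c+1}$, $c\geq1$, and exponent at most $2^{c+1}$, and let $Z$ be any subgroup of order $2$. Then $K$ contains a $(2^{2c},2,2^{2c},2^{2c-1})$ difference set $T$ relative to $Z$. In terms of characters, the function $g:=2\cdot\1_T-1$ on $K$ has transform $0$ on $Z^\perp$, and of modulus $2^{c+1}$ elsewhere.

\begin{proof}[Proof of Theorem \ref{mult}]
By Lemma \ref{galois} (ii), a nontrivial group of numerical multipliers is $U_k$ for some $1\leq k\leq e-1$, and it fixes a translate of the difference set. If $e_1>e_2$, Lemma \ref{top} excludes $k\leq e-2$. It remains to realize the groups in the statement. For $e=2$ the only one is $U_1$, and Remark \ref{base} applies. From now on we assume $e\geq3$.

Assume $e_1=e_2$. Let $(Z\subset K,f_0)$ be the even reduction of Corollary \ref{step}. Let $f_1$ be the inflation of an even bent function on $K/Z$, which exists by Theorem \ref{rev}. Given $1\leq k\leq e-1$, choose $h\in K$ whose class in $K/Z$ has order $2^k$. Translation by $h$ preserves $G\setminus K$, so
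$$f(x):=f_0(x-h)+f_1(x)$$
is bent. As $f_0$ and $f_1$ are even, we have $\varphi(\xi)=\pm1$ on $Z^\perp$ and $\varphi(\xi)=\pm\xi(h)$ elsewhere. By Lemma \ref{galois} (ii), an odd integer $t$ is a multiplier if and only if there is some $g\in G$ with
$$\xi(g)=1\ \text{ for }\xi\in Z^\perp,\qquad\xi(g)=\xi((t-1)h)\ \text{ for }\xi\notin Z^\perp.$$
The first condition means $g\in Z$. The complement of the proper subgroup $Z^\perp$ generates $\wh G$, so the second one means $g=(t-1)h$. Thus $t$ is a multiplier if and only if $(t-1)h\in Z$, that is $t\in U_k$.

Assume $e_1>e_2$, and write $G=\Z/2^e\Z\times W$ with $2^{e-1}W=0$. Let $K$ be the subgroup of elements with even first coordinate, and let $Z$ be generated by $z:=(2^{e-1},0)$. The group $K$ has order $2^{2m-1}$ and exponent $2^{e-1}\leq2^m$. The theorem of Ma and Schmidt, with $c=m-1$, gives a function $g$ on $K$. Extended by zero, it is a block on $G$ with support $K$ and spectrum $\wh G\setminus Z^\perp$.

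The group $K/Z$ has order $4^{m-1}$ and exponent at most $2^m$, so it carries a bent function by \eqref{turyn}. We inflate this function and translate it by $(1,0)$. We get a block $g'$ with support $G\setminus K$ and spectrum $Z^\perp$, which is invariant under translation by $z$. Then $g+g'$ is bent. Multiplication by $1+2^{e-1}$ is the identity on $K$, and is translation by $z$ on $G\setminus K$, so it fixes $g+g'$. The group of numerical multipliers therefore contains $U_{e-1}$, and we have seen that it cannot be larger.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drad}]
Let $|G|=4^m$, and let $S$ be a subgroup of order $2^m$. The sets $D$, $-D$ and $S$ form a partition of $G$ if and only if $f=1-2\cdot\1_D$ can be written as $\1_S+g$, with $g$ odd and $|g|=\1_{G\setminus S}$. In that case $\wh f=2^m\1_{S^\perp}+\wh g$, and $\wh g$ is purely imaginary. Thus a DRAD difference set amounts to a subgroup $S$ of order $2^m$ and an odd block $g$ with support $G\setminus S$ and spectrum $\wh G\setminus S^\perp$.

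Assume that such a pair $(S,g)$ exists. Since $g$ is odd, it vanishes at the elements of order $2$, and $\wh g$ vanishes at the real characters. So $S$ contains all elements of order $2$, and $S\subset2G$. Hence $G$ has no direct factor of order $2$. Moreover $\varphi^4=1$, so $5D=D$ by Lemma \ref{galois} (ii), and more generally $tD=D$ for all $t\equiv1\bmod4$. If $e_1>e_2$, Lemma \ref{top} gives $e_1\leq3$. The value $e_1=3$ is then impossible, since the order of $C_8\times C_4^b$ is not a square. Thus $G$ is admissible.

Conversely, let $G$ be admissible with no direct factor of order $2$. We construct $(S,g)$ by induction on $|G|$, starting from $g=0$ on the trivial group. We first check that a nontrivial $G$ has an odd reduction to a group of the same kind. If the exponent is at least $8$, this is Corollary \ref{step}. Otherwise $G=C_4\times G_1$, where $G_1$ is a power of $C_4$. We then take $K:=2C_4\times G_1$, $Z:=2C_4\times0$ and $f_0(x,y):=\chi(x)f_1(y)$, where $\chi=(0,1,0,-1)$ on $C_4$, and $f_1$ is an even bent function on $G_1$.

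Let $(Z\subset K,f_0)$ be this reduction, and let $(S_1,g_1)$ be a pair for $K/Z$. The preimage $S$ of $S_1$ in $K$ has order $2^m$. By Lemma \ref{inflate}, the inflation of $g_1$ has support $K\setminus S$ and spectrum $Z^\perp\setminus S^\perp$. Adding $f_0$ to it gives the required block $g$.
\end{proof}

We end with the consequence for strongly regular graphs. The lower signs below correspond to the Latin square type, and the upper signs to the negative Latin square type.

\begin{corollary}
\label{srg}
Let $G$ be an abelian $2$-group of order $4u^2\geq16$. For either choice of sign, there is a strongly regular Cayley graph on $G$ with parameters
$$(4u^2,\ 2u^2\pm u,\ u^2\pm u,\ u^2\pm u)$$
if and only if $G$ is admissible.
\end{corollary}

\begin{proof}
The connection set of such a graph is a reversible Hadamard difference set of size $2u^2\pm u$ that does not contain $0$, and conversely. So we need an even bent function for which $\sigma(f):=f(0)\wh f(1)/\sqrt{|G|}$ equals $\mp1$. The condition is necessary by Theorem \ref{rev}.

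Both values of $\sigma$ occur on $C_4$ and on $C_2^2$, and $\sigma$ is multiplicative for the products of Remark \ref{base}. It is unchanged by the construction of Corollary \ref{glue}, since $0\in K$ and the trivial character lies in $Z^\perp$. Hence the proof of Theorem \ref{rev} (i) gives both values on every admissible group $G$ as in the statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bjl} T. Beth, D. Jungnickel, H. Lenz, \emph{Design Theory}, 2nd ed., Cambridge University Press, 1999.

\bibitem{ch} Y. Q. Chen, On the existence of abelian Hadamard difference sets and a new family of difference sets, \emph{Finite Fields Appl.} 3 (1997), 234--256.

\bibitem{da} J. A. Davis, Difference sets in abelian $2$-groups, \emph{J. Combin. Theory Ser. A} 57 (1991), 262--286.

\bibitem{dj96} J. A. Davis, J. Jedwab, A survey of Hadamard difference sets, in \emph{Groups, Difference Sets, and the Monster}, de Gruyter, 1996, 145--156.

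\bibitem{dj97} J. A. Davis, J. Jedwab, A unifying construction for difference sets, \emph{J. Combin. Theory Ser. A} 80 (1997), 13--78.

\bibitem{dp} J. A. Davis, J. Polhill, Difference set constructions of DRADs and association schemes, \emph{J. Combin. Theory Ser. A} 117 (2010), 598--605.

\bibitem{di} J. F. Dillon, Difference sets in $2$-groups, in \emph{Finite Geometries and Combinatorial Designs}, Contemp. Math. 111 (1990), 65--72.

\bibitem{kr} R. G. Kraemer, Proof of a conjecture on Hadamard $2$-groups, \emph{J. Combin. Theory Ser. A} 63 (1993), 1--10.

\bibitem{lm} K. H. Leung, S. L. Ma, Constructions of partial difference sets and relative difference sets on $p$-groups, \emph{Bull. London Math. Soc.} 22 (1990), 533--539.

\bibitem{ma} S. L. Ma, A survey of partial difference sets, \emph{Des. Codes Cryptogr.} 4 (1994), 221--261.

\bibitem{ms} S. L. Ma, B. Schmidt, On $(p^a,p,p^a,p^{a-1})$-relative difference sets, \emph{Des. Codes Cryptogr.} 6 (1995), 57--71.

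\bibitem{mc} R. L. McFarland, A family of difference sets in non-cyclic groups, \emph{J. Combin. Theory Ser. A} 15 (1973), 1--10.

\bibitem{mr} R. L. McFarland, B. F. Rice, Translates and multipliers of abelian difference sets, \emph{Proc. Amer. Math. Soc.} 68 (1978), 375--379.

\bibitem{me} P. Kesava Menon, On difference sets whose parameters satisfy a certain relation, \emph{Proc. Amer. Math. Soc.} 13 (1962), 739--745.

\bibitem{sm} J. S\'anchez Mench\'en, D. Schwarz, S. Brouhard, J. Martin, B. Rebele-Henry, S. Ritchie, Negative Latin-square-type partial difference sets in non-elementary abelian $2$-groups, arXiv:2607.19842 (2026).

\bibitem{tu65} R. J. Turyn, Character sums and difference sets, \emph{Pacific J. Math.} 15 (1965), 319--346.

\bibitem{tu84} R. J. Turyn, A special class of Williamson matrices and difference sets, \emph{J. Combin. Theory Ser. A} 36 (1984), 111--115.

\bibitem{we} J. D. Webster, Reversible difference sets with rational idempotents, \emph{Arab. J. Math.} 2 (2013), 103--114.

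\bibitem{wx} R. M. Wilson, Q. Xiang, Constructions of Hadamard difference sets, \emph{J. Combin. Theory Ser. A} 77 (1997), 148--160.

\bibitem{xia} M.-Y. Xia, Some infinite classes of special Williamson matrices and difference sets, \emph{J. Combin. Theory Ser. A} 61 (1992), 230--242.

\bibitem{xi} Q. Xiang, On reversible abelian Hadamard difference sets, \emph{J. Statist. Plann. Inference} 73 (1998), 409--416.

\end{thebibliography}

\end{document}
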